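\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\MM}{{\cal M}}
\newcommand{\supp}{{\rm supp\,}}
\newcommand{\Qed}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\begin{document}

\title{Pointwise estimates of positive definite functions by transference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega$ be an open neighborhood of the origin in $\RR^d$ or $\TT^d$,
and let $z\in\Omega$. How large can $f(z)$ be if $f$ is positive definite,
supported in $\Omega$ and equal to $1$ at the origin? Kolountzakis and
R\'ev\'esz proved that the answer is the value of a Carath\'eodory--Fej\'er
type problem for cosine polynomials.

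We give a simpler proof of their theorem. One explicit formula carries a
positive definite function from one group to another, and using it once in
each direction gives the upper and the lower bound, for the space and the
torus together. The formula needs no commutativity. As a consequence, the
reduction to a cyclic group holds in every locally compact group, which
answers a question of Krenedits and R\'ev\'esz.
\end{abstract}

\section*{\S 1 Extremal problems for point values and for cosine polynomials}

Write $\TT^d:=\RR^d/\ZZ^d$. A function $f$ on an Abelian group $G$ is
\emph{positive definite} if
\begin{equation}\label{pd}
\sum_{p,q}c_p\overline{c_q}\,f(x_p-x_q)\ge0
\end{equation}
for all finite systems of points $x_p\in G$ and complex numbers $c_p$. A real
positive definite function is even. For an open set $\Omega\subseteq G$, where
$G=\RR^d$ or $\TT^d$, put
\[
{\cal F}(\Omega):=\{f:G\to\RR\;:\; f \mbox{ positive definite},\ f(0)=1,\
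\supp f\subseteq\Omega\}.
\]

Tur\'an asked for the largest integral of such a function when $\Omega$ is a
symmetric interval of $\TT$, see \cite{St}. We are concerned with the pointwise
version of his question. For intervals it was studied by Boas and Kac \cite{BK}
on $\RR$, and by Arestov, Berdysheva and Berens \cite{ABB} on $\RR$ and $\TT$.

\begin{problem}\label{pr:point}
{\rm (Point value problem for the space and for the torus).}
Given $z\in\Omega$, find $\sup\{f(z): f\in{\cal F}(\Omega)\}$. This number is
denoted by $\MM(\Omega,z)$ if $G=\RR^d$, and by $\MM^*(\Omega,z)$ if $G=\TT^d$.
\end{problem}

The second problem is older. For $H\subseteq\NN_2:=\{2,3,\dots\}$ consider the
real cosine series
\begin{equation}\label{series}
\varphi(t)\sim 1+\lambda\cos2\pi t+\sum_{k\in H}c_k\cos 2\pi kt .
\end{equation}
Let $\Phi(H)$ consist of the nonnegative integrable functions on $\TT$ with a
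Fourier series of this form. For an integer $m\ge2$ and $H\subseteq[2,m/2]$, let
$\Phi_m(H)$ consist of the polynomials \eqref{series} which are nonnegative at
the points $j/m$, $j\in\ZZ$.

\begin{problem}\label{pr:trig}
{\rm (Carath\'eodory--Fej\'er type problem, continuous and discretized).}
Find
\[
M(H):=\sup\{\lambda:\varphi\in\Phi(H)\},\qquad
M_m(H):=\sup\{\lambda:\varphi\in\Phi_m(H)\}.
\]
\end{problem}

The classical case is $M([2,n])=2\cos\frac{\pi}{n+2}$, due to Carath\'eodory
\cite{Ca} and Fej\'er \cite{Fe}. Boas and Kac related the two problems on the
line, and Kolountzakis and R\'ev\'esz \cite{KR} proved their equivalence for all
open sets in $\RR^d$ and $\TT^d$ (Theorems \ref{th:space} and \ref{th:torus}
below). Their proof consists of six inequalities: an upper and a lower bound for
the space, for points of infinite order in the torus, and for points of finite
order. It starts with reductions to bounded $\Omega$, smooth $f$ and polynomial
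$\varphi$. The three upper bounds use three different positive definite
measures, and one of them also uses the density of the numbers
$\langle n,z\rangle$ modulo $1$.

Krenedits and R\'ev\'esz \cite{KrR1} extended the result to locally compact
Abelian groups. They obtain the upper bound simply by restricting $f$ to the
multiples of $z$. But they then have to compare finitely and infinitely
supported sequences on $\ZZ$, and their lower bound uses a convolution square
root, supplied by the Fej\'er--Riesz theorem on $\ZZ$ and by a separate argument
on finite cyclic groups. In \cite{KrR2} they treat non-commutative groups under
additional hypotheses, and ask whether these can be dropped.

In this note all of these steps are replaced by a single statement, Lemma
\ref{transfer}, whose proof uses only the definition \eqref{pd}. The two bounds
turn out to be the same inequality, with the roles of two groups exchanged.
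Apart from the lemma we need only Toeplitz's criterion, to read Problem
\ref{pr:trig} as a problem on a cyclic group. The complete proof is in \S 3 and
\S 4. In \S 5 the same argument answers the question of \cite{KrR2}.

The ingredients are not new. Placing small bumps at the multiples of $z$, and
truncating with Fej\'er weights, both come from \cite{KR}. For $z$ of infinite
order, our function \eqref{g} is their sum of bumps formed from a Fej\'er mean.
Working with \eqref{pd} on the cyclic group is the point of view of \cite{KrR1}.
Our positivity computation is, for a coefficient matrix of rank one, a standard
fact recalled in \cite{KrR2}. It is an instance of averaging a positive
semidefinite kernel over a group, as is done for the Lov\'asz theta number
\cite{DLV}. Averaging along a long stretch of an orbit is the usual device of
transference \cite{CW}. What we add is to take a Toeplitz section of the given
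function itself as the coefficient matrix. Positivity and the support condition
can then both be read off directly, and the construction runs in either
direction.

\section*{\S 2 Preliminaries. Statement of the equivalence theorems}

By a \emph{test function} we mean a compactly supported $C^\infty$ function on
$\RR^d$ or $\TT^d$, or a finitely supported function on a cyclic group.
Integrals are taken with respect to Lebesgue measure and counting measure,
respectively. We write $\ZZ_m:=\ZZ/m\ZZ$ and $\ZZ_\infty:=\ZZ$.

Our upper bound will hold for every positive definite function vanishing off
$\Omega$, measurable or not, and our lower bound will be obtained with test
functions. So any regularity between these two extremes may be imposed in
Problem \ref{pr:point}. In particular, nothing changes if one works, as in
\cite{KR}, with continuous integrable functions having nonnegative Fourier
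transform.\footnote{Nor does it help to admit integrable $f$ with
$\widehat f\ge0$ that are continuous only at $0$ and $z$. The
Gauss--Weierstrass means of such an $f$ converge at $0$, so $\widehat f$ is
integrable. Hence $f$ agrees almost everywhere, and at $0$ and $z$, with a
continuous positive definite function.}

Let us recall \emph{Toeplitz's criterion} \cite{To}. Let $\mu$ be Lebesgue
measure on $\TT$ if $m=\infty$, and the uniform probability measure on the
points $j/m\in\TT$ if $m<\infty$. The \emph{coefficient sequence} of
$\varphi\in L^1(\mu)$ is
\[
a(k):=\int\varphi(t)e^{2\pi ikt}\,d\mu(t)\qquad(k\in\ZZ_m).
\]
If $\varphi\ge0$ on $\supp\mu$, then $a$ is positive definite on $\ZZ_m$, and
for trigonometric polynomials $\varphi$ the converse holds too. Both assertions
follow from
\[
\sum_{p,q}c_p\overline{c_q}\,a(k_p-k_q)
=\int\Big|\sum_p c_pe^{2\pi ik_pt}\Big|^2\varphi(t)\,d\mu(t),
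\]
since the squares on the right include the Fej\'er kernels centered at any point
of $\supp\mu$.

With the notation
\[
H(\Omega,z):=\{k\in\NN_2: \pm kz\in\Omega\},\qquad
H_m(\Omega,z):=H(\Omega,z)\cap[2,m/2],
\]
where both signs are required, the results to be proved are the following.

\begin{theorem}\label{th:space}
{\bf (Kolountzakis -- R\'ev\'esz \cite{KR}).}
If $\Omega\subseteq\RR^d$ is open and contains $0$, $z$ and $-z$, then
\[
\MM(\Omega,z)=\tfrac12M(H(\Omega,z)).
\]
\end{theorem}

\begin{theorem}\label{th:torus}
{\bf (Kolountzakis -- R\'ev\'esz \cite{KR}).}
If $\Omega\subseteq\TT^d$ is open and contains $0$, $z$ and $-z$, and $m$ is the
order of $z$, then
\[
\MM^*(\Omega,z)=
\begin{cases}
\frac12M(H(\Omega,z)) & \mbox{if } m=\infty,\\[2pt]
\frac12M_m(H_m(\Omega,z)) & \mbox{if } 3\le m<\infty,\\[2pt]
1 & \mbox{if } m\le2.
\end{cases}
\]
In particular, $\Omega$ enters only through the multiples of $z$ it contains.
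\end{theorem}

\begin{remark}
The arXiv version of \cite{KR} sets $z=0$ aside as trivial, but states the
middle formula also for $m=2$. That case has to be listed separately:
$\frac12M_2(\emptyset)=\frac12$, while the constant function shows that
$\MM^*(\TT,\frac12)=1$.
\end{remark}

\section*{\S 3 The transference lemma}

\begin{lemma}\label{transfer}
Let each of $G$, $G'$ be a Euclidean space, a torus or a cyclic group. Let
$z\in G$ and $w\in G'$ have the same order, and let $\Omega\subseteq G$ be open.
Suppose that $f:G'\to\RR$ is positive definite, $f(0)=1$, and
\[
kz\in\Omega\quad\mbox{for every integer $k$ with } f(kw)\ne0 .
\]
Then for every $\varepsilon>0$ there is a real positive definite test function
$g$ on $G$ with
\[
\supp g\subseteq\Omega,\qquad g(0)=1,\qquad |g(z)-f(w)|<\varepsilon .
\]
\end{lemma}

\noindent{\bf Proof.} Let $N$ be the common order if it is finite, and any
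integer $N>|f(w)|/\varepsilon$ otherwise. For a real test function $u$ on $G$
with $\int u^2=1$, put $\Delta(x):=\int u(x+y)u(y)\,dy$ and
\begin{equation}\label{g}
g(x):=\frac1N\sum_{j,l=1}^N f(jw-lw)\,\Delta(x-jz+lz).
\end{equation}
Then $g$ is a real test function and $\Delta(0)=1$. Every term with a nonzero
coefficient is centered at a point $(j-l)z$ of $\Omega$. So, taking $u$ supported
close enough to $0$, we ensure that $\supp g\subseteq\Omega$ and that $\Delta$
vanishes at the nonzero points among $kz$, $|k|\le N$.

Now only the $N$ pairs with $j=l$ contribute to $g(0)$, whence $g(0)=1$. Only the
pairs with $jz-lz=z$ contribute to $g(z)$, and each gives $f(w)/N$ because $w$
and $z$ have the same order. There are $N$ such pairs if the order is finite and
$N-1$ otherwise. Hence $|g(z)-f(w)|<\varepsilon$.

Finally, given $x_p$ and $c_p$, put $b_j(y):=\sum_p c_p\,u(x_p-jz+y)$. Since
$\Delta(\alpha-\beta)=\int u(\alpha+y)u(\beta+y)\,dy$, we have
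\begin{equation}\label{positive}
\sum_{p,q}c_p\overline{c_q}\,g(x_p-x_q)
=\frac1N\int\sum_{j,l=1}^N b_j(y)\overline{b_l(y)}\,f(jw-lw)\,dy .
\end{equation}
The integrand is nonnegative by \eqref{pd}, so $g$ is positive definite. \Qed

\section*{\S 4 Proof of Theorems \ref{th:space} and \ref{th:torus}}

Let $G$ be $\RR^d$ or $\TT^d$, let $m$ be the order of $z$, and write $\MM$ for
the supremum in Problem \ref{pr:point}. For $m=\infty$ read $\Phi$, $M$ and
$H(\Omega,z)$ in place of $\Phi_m$, $M_m$ and $H_m(\Omega,z)$. Suppose first that
$3\le m\le\infty$, and put
\[
H:=H_m(\Omega,z),\qquad
K:=\{k\in\ZZ_m:\pm kz\in\Omega\}=\{0,\pm1\}\cup H\cup(-H).
\]
The coefficient sequence $a$ of a function \eqref{series} is real and even,
vanishes off $K$, and has $a(0)=1$ and $a(1)=\lambda/2$. (The last equality uses
$1\ne-1$ in $\ZZ_m$.) Conversely, every finitely supported real even $a$ that
vanishes off $K$ and has $a(0)=1$ is the coefficient sequence of a polynomial
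\eqref{series}.

\medskip
\noindent\underline{$\MM\ge M_m(H)/2$.}
Let $\varphi\in\Phi_m(H)$. Its coefficient sequence $a$ is positive definite by
Toeplitz's criterion. Apply Lemma \ref{transfer} to $a$, passing from
$1\in\ZZ_m$ to $z\in G$ with the open set $\Omega$. We get a test function
$g\in{\cal F}(\Omega)$ with $g(z)>\lambda/2-\varepsilon$.

\medskip
\noindent\underline{$\MM\le M_m(H)/2$.}
Let $f$ be real and positive definite, equal to $1$ at $0$ and to $0$ off
$\Omega$. As $f$ is even, $f(kz)\ne0$ implies $k\in K$. Apply Lemma
\ref{transfer} to $f$, passing from $z\in G$ to $1\in\ZZ_m$ with the set $K$. We
get a finitely supported real positive definite $a$, vanishing off $K$, with
$a(0)=1$ and $a(1)>f(z)-\varepsilon$. By Toeplitz's criterion the corresponding
polynomial lies in $\Phi_m(H)$, so $M_m(H)/2>f(z)-\varepsilon$.

\medskip
Since $\varepsilon$ is arbitrary, this settles $m\ge3$. If $m\le2$, all multiples
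of $z$ lie in $\Omega$. The lemma, applied to the constant $1$ on $\ZZ_m$, gives
$\MM\ge1$, and $f(z)\le f(0)$ gives $\MM\le1$. In $\RR^d$ this case occurs only
for $z=0$, when $H(\Omega,0)=\NN_2$. It agrees with Theorem \ref{th:space},
because $\lambda\le2\int\varphi=2$ on $\Phi(\NN_2)$, while the Fej\'er kernels
have $\lambda=2-2/N$. \Qed

\section*{\S 5 An application to non-commutative groups}

Let $G$ now be any locally compact Hausdorff group, written multiplicatively,
with unit $e$ and a left Haar measure. Positive definiteness means \eqref{pd}
with $x_px_q^{-1}$ in place of $x_p-x_q$. Following \cite{KrR2}, for a symmetric
open neighborhood $\Omega$ of $e$ and $z\in\Omega$, let
${\cal C}^\#_G(\Omega,z)$ be the supremum of $|f(z)|$ over all complex positive
definite $f$ that have $f(e)=1$ and vanish off $\Omega$. Let
${\cal C}^c_G(\Omega,z)$ be the supremum over those which are moreover continuous
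and have compact support contained in $\Omega$.

In \cite{KrR2} these quantities are reduced to a cyclic group when the powers of
$z$ in $\Omega$ are exactly the $z^k$ with $|k|\le n$ for some $n$, or under a
condition called roundness. The introduction of that paper asks about arbitrary
$\Omega$ and $z$. We know of no earlier answer.

\begin{theorem}\label{th:groups}
Let $G$, $\Omega$ and $z$ be as above, let $m\le\infty$ be the order of $z$, and
put $K:=\{k\in\ZZ_m:z^k\in\Omega\}$. Then
\[
{\cal C}^\#_G(\Omega,z)={\cal C}^c_G(\Omega,z)
={\cal C}^\#_{\ZZ_m}(K,1)={\cal C}^c_{\ZZ_m}(K,1).
\]
The same holds if only real functions are admitted throughout.
\end{theorem}

\noindent{\bf Proof.} We check that Lemma \ref{transfer} holds for any two
locally compact groups and complex $f$, with $g$ continuous, compactly supported,
and real whenever $f$ is. Choose $N$ as before. Take a real continuous $u$ with
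compact support $U$ and $\int u^2=1$, and put
\[
\Delta(x):=\int u(xy)u(y)\,dy,\qquad
g(x):=\frac1N\sum_{j,l=1}^N f(w^{j-l})\,\Delta(z^{-j}xz^{l}).
\]
The function $\Delta$ is continuous, $\Delta(e)=1$, and
$\supp\Delta\subseteq UU^{-1}$. Thus the term with indices $j,l$ is supported in
the compact set $z^jUU^{-1}z^{-l}$. If $U$ is close enough to $e$, this set lies
in $\Omega$ whenever $f(w^{j-l})\ne0$, and $\Delta(z^k)=0$ whenever $|k|\le N$ and
$z^k\neq e$. The values $g(e)$ and $g(z)$ are then found by the same count as in
\S 3.

Left invariance gives $\Delta(\alpha\beta^{-1})=\int u(\alpha y)u(\beta y)\,dy$.
Taking $\alpha=z^{-j}x_p$, $\beta=z^{-l}x_q$ and
$b_j(y):=\sum_pc_p\,u(z^{-j}x_py)$, we obtain, as in \eqref{positive},
\[
\sum_{p,q}c_p\overline{c_q}\,g(x_px_q^{-1})
=\frac1N\int\sum_{j,l=1}^N b_j(y)\overline{b_l(y)}\,f(w^jw^{-l})\,dy\ge0 .
\]
This proves the extended lemma. Using it from $G$ to $\ZZ_m$ and from $\ZZ_m$ to
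$G$ gives the first and the third inequality in
\[
{\cal C}^\#_G(\Omega,z)\le{\cal C}^c_{\ZZ_m}(K,1)\le{\cal C}^\#_{\ZZ_m}(K,1)
\le{\cal C}^c_G(\Omega,z)\le{\cal C}^\#_G(\Omega,z).
\]
The other two are inclusions of function classes. The real case is identical.
\Qed

\begin{remark}
A convolution square root $\theta$ of a sequence supported in $K$ would lead to
the coefficients $\theta(j)\overline{\theta(l)}$ in place of $f(w^{j-l})/N$. Terms
centered outside $\Omega$ may then appear, and they need not cancel unless
$\Delta$ is invariant under conjugation by $z$. With the Toeplitz section such
terms never arise. This is why no hypothesis on $z$ is needed.
\end{remark}

\end{document}
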